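\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\Rips}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Dimension-free stability of 2-parameter persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumberg and Lesnick proved that the subdivision-Rips bifiltration of a finite metric space is 1-Lipschitz in the Gromov--Prohorov distance. This bifiltration has exponential size, and for general metric spaces its known small substitutes are stable only up to a factor of at least 2 in scale. We extend their theorem to a family of bifiltrations $\F^\theta$ of arbitrary metric probability spaces, in which $\F^0$ is subdivision-Rips. For $\theta>0$, the 1-Lipschitz bound holds for a much weaker distance, one that tolerates corrupted pairwise distances as well as outliers. The bifiltration still refines Rips persistent homology in low degrees. It can be estimated from $m$ random points with error $O(m^{-1/2}\log^{5/2}m)$, and computed to within $\eps$ in time quasi-polynomial in $1/\eps$. These bounds do not depend on the cardinality, dimension or diameter of the space. We show that no such bounds hold for subdivision-Rips itself.
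\end{abstract}
\maketitle

\section{Introduction}

\subsection{Robust Persistent Homology}
For a finite metric space $(X,d)$, the Rips complex $\Rips(X)_r$ consists of the non-empty subsets of diameter less than $2r$. A single outlier can change its persistent homology drastically. One remedy is to filter by density as well as by scale, using the poset $J=(0,\infty)^{\mathrm{op}}\times(0,\infty)$. Sheehy's (normalized) \emph{subdivision-Rips bifiltration} \cite{Sheehy} does this: $\SR(X)_{(k,r)}$ is the subcomplex of the barycentric subdivision of $\Rips(X)_r$ spanned by the simplices with at least $k|X|$ vertices.

Write $d_{HI}$ for the homotopy interleaving distance and $d_{GPr}$ for the Gromov--Prohorov distance. Finite metric spaces carry the uniform probability measure unless we say otherwise. For abstract metric data, the main theorem of Blumberg and Lesnick reads as follows.

\begin{theorem}[{\cite[Theorem 1.6\,(iii)]{BL}}]\label{thm:BL}
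If $X$ and $Y$ are non-empty finite metric spaces, then $d_{HI}(\SR(X),\SR(Y))\le d_{GPr}(X,Y)$.
\end{theorem}

\subsection{Limitations of the Known Stability Results}
The bifiltration in Theorem \ref{thm:BL} has exponentially many vertices. The degree-Rips bifiltration has skeleta of polynomial size, but its stability theorem loses a factor of 3 in scale, however close $X$ and $Y$ are \cite[Theorem 1.7]{BL}. Lesnick and McCabe \cite{LM1}, and independently Hellmer and Spali\'nski \cite{HS}, gave constructions of the same size for which the factor is 2. Lesnick and McCabe also asked for a bifiltration that is robust in the sense of Theorem \ref{thm:BL}, computable, and defined for every finite metric space \cite[\S1.3]{LM1}.

To our knowledge, all later progress on this question restricts the geometry. In bounded doubling dimension, $\SR(X)$ has $(1+\eps)$-approximations of polynomial size \cite{LM2}, and even of linear size \cite{Alonso}. Kolbe and Mayr \cite{KM} approximate it to additive error $\eps$ by subsampling, in time that is independent of $|X|$ but depends on the doubling dimension and the diameter.

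Theorem \ref{thm:BL} is also limited by the distance it uses. In high dimension, a random sample is far from its source in $d_{GPr}$. Likewise, changing a vanishing fraction of the pairwise distances can move a space by a constant amount.

\subsection{A Relaxation of the Subdivision-Rips Bifiltration}
The vertices of $\SR(X)$ are large sets with no distant pairs. We will use weighted sets instead, penalize distant pairs rather than forbid them, and reward entropy.

Throughout, a \emph{metric probability space} $X=(X,d,\mu)$ is a complete separable metric space with a Borel probability measure. Let
\[
h(t)=t+\tfrac t2\log\tfrac1t\quad(0<t\le1),\qquad h(0)=0,\qquad h(t)=1\quad(1\le t\le\infty).
\]
Give $P(X)=\{f\in L^1(\mu)\mid 0\le f\le1\}$ the norm topology. For $f\in P(X)$, put
\[
|f|=\int f\,d\mu,\qquad H(f)=\int h(f)\,d\mu,\qquad
Q_r(f)=\iint_{d(x,y)\ge2r}f(x)f(y)\,d\mu\,d\mu .
\]

\begin{definition}
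For $\theta\in[0,\frac18]$, let
\[
\Phi(t,q)=\min\bigl\{(1-\theta)t,\ t-h(\sqrt q/\theta)\bigr\},\qquad
\varphi_r(f)=\Phi(H(f),Q_r(f)).
\]
When $\theta=0$, we read $\sqrt q/\theta$ as $0$ if $q=0$ and as $\infty$ otherwise. The \emph{relaxed subdivision-Rips bifiltration} of $X$ is given by
\[
\F^\theta(X)_{(k,r)}=\{f\in P(X)\mid \varphi_r(f)\ge k\}.
\]
\end{definition}

The tolerance $\theta$ is not a length scale or a density threshold. One can take $\theta=\frac18$ for every data set.

\subsection{Our Results}
We first weaken the distance on data.

\begin{definition}\label{def:dist}
Let $d_\theta(X,Y)$ be the infimum of the $\delta>0$ for which there are a coupling $\pi$ of $X$ and $Y$ and a Borel set $M\subset X\times Y$ with
\[
1-\pi(M)+h(\sqrt\eta/\theta)\le\delta .
\]
Here $\eta$ is the $\pi\otimes\pi$-measure of the set of pairs $((x,y),(x',y'))\in M^2$ such that $|d(x,x')-d(y,y')|>2\delta$.
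\end{definition}

\begin{theorem}[Stability]\label{thm:stab}
For all $\theta\in[0,\frac18]$ and all metric probability spaces $X$ and $Y$,
\[
d_{HI}(\F^\theta(X),\F^\theta(Y))\le d_\theta(X,Y)\le d_{GPr}(X,Y).
\]
\end{theorem}

For fixed $\theta>0$, corrupting a small fraction $\eta$ of the pairwise distances therefore moves $\F^\theta$ by $O(\sqrt\eta\log(1/\eta))$, even if every point is affected.

Part (i) of the next result shows that Theorem \ref{thm:stab} contains Theorem \ref{thm:BL}. Parts (ii) and (iii) describe the information that is retained when $\theta>0$.

\begin{theorem}[Comparison]\label{thm:comp}
Let $\theta\in(0,\frac18]$.
\begin{enumerate}[(i)]
\item For finite $X$, the bifiltrations $\F^0(X)$ and $\SR(X)$ are weakly equivalent.
\item For any $X$, the bifiltrations $\F^\theta(X)$ and $\F^0(X)$ are $(\gamma,\kappa)$-homotopy interleaved, where $\gamma(k,r)=((1-2\theta)k,2r)$ and $\kappa(k,r)=((1-\theta)k,r)$.
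\item For finite $X$, the filtrations $r\mapsto\bigcup_{k>0}\F^\theta(X)_{(k,r)}$ and $\Rips(X)$ have isomorphic persistent homology in all degrees $i\le\frac1{4\theta^2}-1$, and in particular for $i\le15$.
\end{enumerate}
\end{theorem}

Let $x_1,x_2,\dots$ be independent samples from $\mu$. Write $X_m$ for $\{x_1,\dots,x_m\}$ with the empirical measure $\frac1m\sum_{i\le m}\delta_{x_i}$.

\begin{theorem}[Uniform law of large numbers]\label{thm:lln}
Let $X$ be any metric probability space, and put $\Delta_m=d_{HI}(\F^\theta(X_m),\F^\theta(X))$.
\begin{enumerate}[(i)]
\item For $\theta\in[0,\frac18]$, we have $\Delta_m\to0$ almost surely.
\item For $\theta\in(0,\frac18]$, there is a constant $C_\theta$, depending only on $\theta$, such that for all $m\ge2$ and $s>0$,
\[
\E\,\Delta_m\le C_\theta\frac{\log^{5/2}m}{\sqrt m},\qquad
\Pr(\Delta_m\ge\E\,\Delta_m+s)\le e^{-2ms^2}.
\]
\end{enumerate}
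\end{theorem}

\begin{theorem}[Computation]\label{thm:alg}
Fix a rational $\theta\in(0,\frac18]$ and an integer $j\ge0$. Let $\eps\in(0,\frac12)$.
\begin{enumerate}[(i)]
\item Suppose that $X$ is finite and its point masses are positive multiples of $1/n$. There is a simplicial bifiltration $\mathcal N$ with $\exp(O(\log^{10}(n/\eps)))$ vertices such that $d_{HI}(\mathcal N,\F^\theta(X))\le\eps$. Its $j$-skeleton can be computed deterministically in time $\exp(O(\log^{10}(n/\eps)))$.
\item Let $X$ be any metric probability space. Given the distances among $O(\eps^{-2}\log^5(1/\eps))$ independent samples, one can compute in time $\exp(O(\log^{10}(1/\eps)))$ the $j$-skeleton of a simplicial bifiltration $\mathcal N$ such that $d_{HI}(\mathcal N,\F^\theta(X))\le\eps$ with probability at least $1-\eps$.
\end{enumerate}
The implied constants depend only on $\theta$ and $j$. The algorithms use distances only through comparisons and as labels of the output.
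\end{theorem}

By Theorem \ref{thm:stab}, such approximations satisfy
\[
d_{HI}(\mathcal N(X),\mathcal N(Y))\le d_{GPr}(X,Y)+2\eps .
\]
For $n$-point spaces, (ii) runs in time $O(n)$ when $\eps=\exp(-c\log^{1/10}n)$ with $c$ small, and (i) reaches $\eps=n^{-2}$ in quasi-polynomial time. Thus the factors 3 and 2 of earlier work are replaced by 1, at the price of an additive error that tends to zero uniformly over all metric spaces.

None of these gains is available for $\SR$ itself.

\begin{proposition}\label{prop:lower}\mbox{}
\begin{enumerate}[(i)]
\item There are finite metric spaces $Y_n,Z_n$ such that $d_\theta(Y_n,Z_n)\to0$ for every $\theta>0$, while $d_{HI}(\SR(Y_n),\SR(Z_n))\ge\frac12$.
\item If $\theta=0$, then for each $m$ there is a finite $X$ with $\Pr(\Delta_m\ge\frac12)\ge\frac34$.
\item There are $\eps_0,c>0$ and arbitrarily large finite metric spaces $X$ such that every simplicial bifiltration $\mathcal N$ with $d_{HI}(\mathcal N,\SR(X))<\eps_0$ has at least $2^{c|X|}$ vertices.
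\end{enumerate}
\end{proposition}

\begin{remark}
Our results answer the question of Lesnick and McCabe if computability is taken to mean approximation to any accuracy in quasi-polynomial time. We do not obtain an exact model of polynomial size, and the constants in Theorem \ref{thm:alg} are far too large for practical use.
\end{remark}

\subsection{Other Related Work}
The definition of $\F^\theta$ draws on several older ideas. Submeasures of $\mu$ underlie the distance to a measure \cite{CCM}. Spaces of measures filtered by an averaged diameter are studied in \cite{AMMW}. The form $Q_r$ is that of Motzkin and Straus \cite{MS}. For $\theta=0$, Definition \ref{def:dist} is a version of Gromov's box distance, which L\"ohr \cite{Lohr} identified with $d_{GPr}$.

The proof of Theorem \ref{thm:lln}\,(i) follows that of the subdivision-\v Cech law of large numbers in \cite{BL}. Part (ii) is a topological counterpart of sampling theorems for dense quadratic optimization. He \cite{He} treats Max-Cut by comparing convex sets through Rademacher contraction, a device we also use; see also Bender and Krauthgamer \cite{BK}. Those works concern an optimal value, whereas we must compare all superlevel sets, compatibly across scales.

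Theorem \ref{thm:alg} uses exhaustive sampling in the manner of Arora, Karger and Karpinski \cite{AKK}. It also uses the principle, familiar from mean-field theory \cite{JKM,Eldan}, that entropy can dominate a quadratic interaction. Proposition \ref{prop:lower}\,(iii) uses the rank argument of \cite{LM1,McCabe}; the lower bounds in those papers allow no shift in the density parameter.

\subsection{Outline}
Section \ref{sec:back} collects background and elementary estimates. Section \ref{sec:main} proves the four theorems above. The last of them rests on a covering theorem for $\varphi_r$, proved in Section \ref{sec:cover}. Appendix \ref{sec:lower} contains the proof of Proposition \ref{prop:lower}.

\section{Background}\label{sec:back}

\subsection{Distances and Interleavings}
The distance $d_{GPr}(X,Y)$ is the infimum of the Prohorov distances between the two measures, over all isometric embeddings of $X$ and $Y$ in a common metric space. By Strassen's theorem \cite[\S11.6]{Dudley}, if that Prohorov distance is less than $\delta$, then some coupling $\pi$ satisfies $\pi\{d(x,y)>\delta\}\le\delta$.

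For interleavings we follow \cite[\S2.5]{BL}. Diagrams $F,G\colon J\to\mathbf{Top}$ are \emph{weakly equivalent}, written $F\simeq G$, if a zigzag of objectwise weak homotopy equivalences joins them. A \emph{forward shift} is an automorphism $\gamma$ of the poset $\R^{\mathrm{op}}\times\R$ with $a\le\gamma(a)$ for $a\in J$. A \emph{$(\gamma,\kappa)$-interleaving} consists of natural maps $F_a\to G_{\gamma(a)}$ and $G_a\to F_{\kappa(a)}$, defined whenever the indices lie in $J$, whose composites are structure maps. A \emph{homotopy interleaving} is an interleaving between diagrams weakly equivalent to $F$ and $G$. The distance $d_{HI}(F,G)$ is the infimum of the $\delta$ for which one exists with both shifts equal to $(k,r)\mapsto(k-\delta,r+\delta)$.

We use three facts from \cite[\S2.5]{BL}. The shifts in a homotopy interleaving may be enlarged. A homotopy interleaving induces an interleaving on homology. Finally, there is a \emph{triangle inequality}: if $F,G$ are $(\gamma,\kappa)$-homotopy interleaved and $G,K$ are $(\gamma',\kappa')$-homotopy interleaved, then $F,K$ are $(\gamma'\gamma,\kappa\kappa')$-homotopy interleaved.

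\subsection{Convexity}
We need the functorial nerve theorem for convex covers \cite[\S3]{BKRR}. It says that if $C^1,\dots,C^N$ are bifiltrations by compact convex subsets of $\R^n$, possibly empty, then their union is weakly equivalent to their nerve. We also need the following observation.

\begin{lemma}\label{lem:fibre}
Let $E$ be a subset of a normed space. Suppose that a continuous map $p\colon E\to B$ has convex fibres and a continuous section $s$. Then $p^{-1}(B')\to B'$ is a homotopy equivalence for every $B'\subset B$.
\end{lemma}

\begin{proof}
The straight-line homotopy from the identity to $s\circ p$ preserves fibres.
\end{proof}

\subsection{Estimates for $h$ and $\Phi$}
The function $h$ is concave and nondecreasing with $h(0)=0$, so it is subadditive. On $(0,1]$, the derivative of $h(t)/\sqrt t$ is $\log(1/t)/(4\sqrt t)\ge0$. Hence
\begin{equation}\label{eq:h}
t\le h(t)\le\sqrt t\quad\text{and}\quad h(ct)\le\sqrt c\,h(t)\qquad\text{for }c,t\in[0,1].
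\end{equation}
The functional $H$ is continuous, concave and monotone. By Jensen's inequality, $|f|\le H(f)\le h(|f|)$.

\begin{lemma}\label{lem:Phi}\mbox{}
\begin{enumerate}[(i)]
\item $\Phi$ is nondecreasing and 1-Lipschitz in $t$, and nonincreasing in $q$. Moreover, $\Phi(t,q+\eta)\ge\Phi(t,q)-h(\sqrt\eta/\theta)$.
\item Let $\theta>0$, $\eps\in(0,1]$ and $\beta(\eps)=\theta^{-3}\bigl(1+\log\frac1{\theta\eps}\bigr)^2$. For $t\ge\eps$ and $q,q'\ge0$,
\[
\Phi(t,q')\ge\Phi(t,q)-\frac{\beta(\eps)}t\,(q'-q)_+ .
\]
\item If $\theta>0$ and $\varphi_r(f)>0$, then $\sqrt{Q_r(f)}<\theta|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and subadditivity. Part (iii) follows from $h(\sqrt{Q_r(f)}/\theta)<H(f)\le h(|f|)$.

For (ii), put $s=\sqrt q/\theta$ and $s'=\sqrt{q'}/\theta$. We may assume that $q'>q$ and $h(s')>\theta t$, since otherwise $\Phi(t,q')\ge\Phi(t,q)$. Then $s'\ge(\theta\eps)^2$ by \eqref{eq:h}, so $h(s')/s'\le1+\log\frac1{\theta\eps}$. Concavity gives $h(s)\ge(s/s')^2h(s')$. Therefore
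\[
\Phi(t,q)-\Phi(t,q')\le h(s')-h(s)
\le\Bigl(\frac{h(s')}{s'}\Bigr)^2\frac{q'-q}{\theta^2h(s')}
\le\frac{\beta(\eps)}t(q'-q).\qedhere
\]
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Stability}
We show that $d_{HI}\le d_\theta\le d_{GPr}$. For the first inequality, we move both bifiltrations into the space of functions on a coupling, where they can be compared by inclusions.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
If $\delta>d_{GPr}(X,Y)$, take a coupling from Strassen's theorem and let $M=\{d(x,y)\le\delta\}$. Then $1-\pi(M)\le\delta$ and $\eta=0$. This proves the second inequality.

Now let $\delta,\pi,M,\eta$ be as in Definition \ref{def:dist}. Put $a=1-\pi(M)$ and $b=h(\sqrt\eta/\theta)$. Let $P(\pi)$ be the set of $[0,1]$-valued elements of $L^1(\pi)$. Define $H$ on $P(\pi)$ as before, and define $Q^X_r$ using the distance between first coordinates. Consider the bifiltrations
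\begin{align*}
G^X_{(k,r)}&=\{f\in P(\pi)\mid\Phi(H(f),Q^X_r(f))\ge k\},\\
L^X_{(k,r)}&=\{f\in P(\pi)\mid\Phi(H(f\one_M),Q^X_r(f))\ge k\},\\
K^X_{(k,r)}&=\{f\in G^X_{(k,r)}\mid f=f\one_M\},
\end{align*}
and their analogues for $Y$.

Identify $\F^\theta(X)$ with the part of $G^X$ consisting of functions of $x$ alone. Let $\bar f$ be the conditional expectation of $f$ given $x$. On the segment from $f$ to $\bar f$, the value of $Q_r^X$ is constant, and $H\ge H(f)$ by Jensen's inequality and concavity. So $G^X$ deformation retracts onto $\F^\theta(X)$ at every index. Similarly, scaling $f$ to zero outside $M$ is a deformation retraction of $L^X$ onto $K^X$.

Since $H(f)-a\le H(f\one_M)\le H(f)$, Lemma \ref{lem:Phi}\,(i) gives
\[
L^X_{(k,r)}\subset G^X_{(k,r)}\subset L^X_{(k-a,r)} .
\]
If $f=f\one_M$, then $Q^Y_{r+\delta}(f)\le Q^X_r(f)+\eta$. The same lemma therefore gives
\[
K^X_{(k,r)}\subset K^Y_{(k-b,r+\delta)} .
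\]
All of this also holds with $X$ and $Y$ exchanged. Apply the triangle inequality along the sequence
\[
\F^\theta(X)\simeq G^X,\qquad L^X\simeq K^X,\qquad K^Y\simeq L^Y,\qquad G^Y\simeq\F^\theta(Y).
\]
In each direction the total shift is $(k,r)\mapsto(k-a-b,r+\delta)$, and $a+b\le\delta$.
\end{proof}

\subsection{Comparison with Subdivision-Rips and Rips}
We begin with the equivalence $\F^0(X)\simeq\SR(X)$.

\begin{proof}[Proof of Theorem \ref{thm:comp}\,(i)]
Let $n=|X|$. The space $\F^0(X)_{(k,r)}$ consists of the $f$ with $H(f)\ge k$ whose support is a simplex of $\Rips(X)_r$. Send each vertex $\sigma$ of $\SR(X)_{(k,r)}$ to $\one_\sigma$ and extend linearly. This is a natural embedding. Its image consists of the $f\in\F^0(X)_{(k,r)}$ that equal $1$ at $\lceil kn\rceil$ or more points.

Choose $\Lambda\ge1$ with $(\lceil kn\rceil-1)/n+h(1/\Lambda)<k$. If $H(f)\ge k$, then $f\ge1/\Lambda$ at $\lceil kn\rceil$ or more points. The homotopy $f\mapsto\min(1,\lambda f)$, $1\le\lambda\le\Lambda$, thus deforms $\F^0(X)_{(k,r)}$ into the image, and it keeps the image inside itself. Hence the embedding is a homotopy equivalence.
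\end{proof}

For (ii), we would like to trim each $f$ to a set of diameter at most $4r$. The trimming depends on $r$, so to keep naturality we work with the space of all admissible trimmings.

\begin{proof}[Proof of Theorem \ref{thm:comp}\,(ii)]
Write $F=\F^\theta(X)$ and
\[
S_{(k,r)}=\F^0(X)_{(k/(1-\theta),r)}=\{g\in F_{(k,r)}\mid Q_r(g)=0\}.
\]
Since $S$ and $\F^0(X)$ are $(\mathrm{Id},\kappa)$-interleaved, it is enough to show that $F$ and $S$ are $(\gamma,\mathrm{Id})$-homotopy interleaved.

For $f\ne0$, put
\[
a_r^f(x)=\frac1{|f|}\int_{d(x,y)\ge2r}f(y)\,d\mu(y),\qquad T_r(f)=\{a^f_r<\tfrac12\}.
\]
The open $2r$-balls about two points of $T_r(f)$ must meet, so these points are at distance less than $4r$. Call $g$ an \emph{$r$-trimming} of $f$ if $0\le g\le f$, if $g=0$ almost everywhere outside $T_r(f)$, and if $H(g)\ge(1-2\theta)H(f)$. The $r$-trimmings of $f$ form a convex set that grows with $r$. Define
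\[
E_{(k,r)}=\{(f,g)\mid f\in F_{(k,r)},\ g\text{ is an $r$-trimming of }f\}.
\]

Let $f\in F_{(k,r)}$ and $s=\sqrt{Q_r(f)}/\theta$. By Lemma \ref{lem:Phi}\,(iii) we have $s<|f|$, so
\begin{equation}\label{eq:trim}
\int2a^f_rf\,d\mu=\frac{2\theta^2s^2}{|f|}\le2\theta^2s\le 2\theta^2|f| .
\end{equation}
The function $g=f\cdot(1-2a_r^f)_+$ depends continuously on $f$. By subadditivity, \eqref{eq:trim} and \eqref{eq:h},
\[
H(f)-H(g)\le H(f-g)\le h(2\theta^2s)\le2\theta h(s)\le2\theta H(f).
\]
So $g$ is an $r$-trimming of $f$, and Lemma \ref{lem:fibre} gives $E\simeq F$.

For a pair $(f,g)$, write $f_t=g+t(f-g)$. Define
\[
E'_{(k,r)}=\{(f,g)\mid g\in S_{(k,r)},\ (f_t,g)\in E_{(k,r)}\text{ for all }t\in[0,1]\}.
\]
Each $g\in S_{(k,r)}$ is an $r$-trimming of itself. Hence $(f_t,g)$ is a deformation retraction of $E'$ onto a diagonal copy of $S$. Clearly $E'\subset E$, so it remains to prove that $E_{(k,r)}\subset E'_{\gamma(k,r)}$.

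Let $(f,g)\in E_{(k,r)}$, with $s$ as above. Then $Q_{2r}(g)=0$, and expanding the quadratic form gives $Q_{2r}(f_t)\le tQ_{2r}(f)\le tQ_r(f)$. Put $c_t=1-2\theta(1-t)$. Since $\theta\le\frac18$, we have $t^{1/4}\le1-\frac14(1-t)\le c_t$. By concavity and \eqref{eq:h},
\[
H(f_t)\ge c_tH(f),\qquad h\bigl(\sqrt{Q_{2r}(f_t)}/\theta\bigr)\le t^{1/4}h(s)\le c_th(s).
\]
Thus $\varphi_{2r}(f_t)\ge c_t\varphi_r(f)\ge(1-2\theta)k$. In particular, $g\in S_{\gamma(k,r)}$.

Finally, we check that $g$ is a $2r$-trimming of $f_t$. As $g\le f_t\le f$, only the support condition needs proof. Let $x\in T_r(f)$. Every point at distance at least $4r$ from $x$ lies outside $T_r(f)$, where $f_t=tf$. By \eqref{eq:trim}, the integral of $f_t$ outside $T_r(f)$ is at most $2\theta^2t|f|\le2\theta^2|f_t|$. Hence $x\in T_{2r}(f_t)$.
\end{proof}

For (iii) we use Morse theory on a simplex, stratified by its open faces \cite{GM}. A smooth function becomes a Morse function after a generic linear perturbation. When a sublevel set passes a critical point, either its homotopy type is unchanged or a cell is attached. The dimension of the cell is the index of the function on the open face containing that point.

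\begin{proof}[Proof of Theorem \ref{thm:comp}\,(iii)]
Let $\Sigma$ be the simplex of probability vectors on $X$. Let $A$ be the matrix with entries $\one[d(x,y)\ge2r]$, and put $q(\rho)=\rho^TA\rho$. Then $R=\{q=0\}\subset\Sigma$ is the Rips complex $\Rips(X)_r$. Let $W=\{q<\theta^2\}\subset\Sigma$.

By Lemma \ref{lem:Phi}\,(iii), $f\mapsto f\mu/|f|$ maps $\bigcup_k\F^\theta(X)_{(k,r)}=\{\varphi_r>0\}$ to $W$, naturally in $r$. Given $\rho\in W$, let $f$ be its multiple with maximum $1$, and let $s=\sqrt{Q_r(f)}/\theta<|f|$. For $t\in(0,1]$,
\[
H(tf)-h(ts)=t\Bigl(H(f)-h(s)+\tfrac12(|f|-s)\log\tfrac1t\Bigr).
\]
This is positive exactly when $t<\tau(\rho)$, for a continuous positive function $\tau$. So the map has convex fibres and a section given by $t=\min(1,\tau/2)$. By Lemma \ref{lem:fibre}, it is a homotopy equivalence. It now suffices to show that $H_i(W,R)=0$ for $i\le N:=1/(4\theta^2)$.

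Suppose that $\rho$ has support $\sigma$, that $A\rho$ is constant on $\sigma$, and that $v=q(\rho)$ lies in $(0,\theta^2)$. The constant is then $v$. In the graph on $\sigma$ with adjacency matrix $A$, choose a maximal induced matching $x_1y_1,\dots,x_ly_l$. Let $V$ be the set of neighbours of matched vertices. Then $\rho(V)\le2lv$, and every edge meets $V$ by maximality. Hence $v\le2v\rho(V)\le4lv^2$, so $l>N$. The form $q$ is negative definite on the span of the vectors $e_{x_i}-e_{y_i}$. It therefore has index greater than $N$ on the tangent space of every face containing $\sigma$.

Now let $z$ be a relative $i$-cycle of $(W,R)$, with $i\le N$. Choose a neighbourhood $U\subset W$ of the subcomplex $R$ that deformation retracts onto $R$. Choose $0<c<\theta^2/4$ so that $\{q\le3c\}\subset U$ and $q\le\theta^2-3c$ on the support of $z$.

Consider a closed face on which $q$ has index at most $N$. By the matching argument, the gradient of $q$ along this face does not vanish on the compact set where $c\le q\le\theta^2-c$. The same is true for a small generic linear perturbation $\tilde q$ with $|\tilde q-q|<c$. Up to homotopy, $\{\tilde q\le\theta^2-2c\}$ is thus obtained from $\{\tilde q\le2c\}$ by attaching cells of dimension greater than $N$. It follows that $z$ vanishes in $H_i(W,U)\cong H_i(W,R)$.
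\end{proof}

\subsection{A Uniform Law of Large Numbers}
We compare a sample with a random half of itself, and then sum over dyadic sample sizes. The comparison goes through the following convex sets.

Let $Z$ be a finite metric space. Let $\mathcal B$ be the family of sets $B_{y,r}=\{x\in Z\mid d(x,y)\ge2r\}$ with $y\in Z$ and $r>0$, so that $|\mathcal B|\le|Z|^2$. For a probability measure $\xi$ on $Z$, define
\[
\hat P(\xi)=\{(t,f)\mid f\in P(Z,\xi),\ |f|\le t\le H(f)\},\qquad
\Lambda(t,f)=\Bigl(t,\bigl(\textstyle\int_Bf\,d\xi\bigr)_{B\in\mathcal B}\Bigr).
\]
The image $K(\xi)=\Lambda(\hat P(\xi))$ is a compact convex subset of $\R^{1+|\mathcal B|}$.

\begin{lemma}\label{lem:haus}
Let $\xi,\xi'$ be probability measures on $Z$, and let $0<\eps\le\min(1,\delta)$. Suppose that $\theta>0$, and that $K(\xi)$ and $K(\xi')$ are at Hausdorff distance less than $\delta$ in the sup norm. Then
\[
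d_{HI}(\F^\theta(Z,\xi),\F^\theta(Z,\xi'))\le4\beta(\eps)\delta .
\]
\end{lemma}

\begin{proof}
Bifilter $\hat P(\xi)$ by the sets $\{\Phi(t,Q_r(f))\ge k\}$. Raising $t$ to $H(f)$ shows that this bifiltration is weakly equivalent to $\F^\theta(Z,\xi)$. Do the same for $\xi'$, and let
\[
E=\{(p,p')\in\hat P(\xi)\times\hat P(\xi')\mid\|\Lambda p-\Lambda p'\|_\infty<\delta\}.
\]
Both projections from $E$ have non-empty convex fibres. Since $E$ is open in the product, they have local sections, and a partition of unity combines these into global ones. By Lemma \ref{lem:fibre}, we may replace the two bifiltrations by their preimages in $E$.

Let $((t,f),(t',g))\in E$. By symmetry of the distance,
\[
|Q_r(f)-Q_r(g)|=\Bigl|\int(f\xi-g\xi')(B_{y,r})\,d(f\xi+g\xi')(y)\Bigr|\le\delta(t+t').
\]
Write $\beta=\beta(\eps)\ge1$, and suppose that $\Phi(t,Q_r(f))\ge k>4\beta\delta$. Then $t>2\delta$, so $t'>\delta\ge\eps$ and $t\le2t'$. Lemma \ref{lem:Phi} gives
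\[
\Phi(t',Q_r(g))\ge\Phi(t',Q_r(f))-3\beta\delta\ge k-4\beta\delta .
\]
The same holds with the roles exchanged, so the preimages are interleaved by inclusions.
\end{proof}

We will use Maurer's contraction inequality \cite{Maurer}. If $\psi\colon\R^2\to\R$ is $L$-Lipschitz, $\mathcal V\subset(\R^2)^m$ is bounded, and $\sigma_i,\sigma_i'$ are independent uniform signs, then
\[
\E\sup_{v\in\mathcal V}\sum_i\sigma_i\psi(v_i)\le\sqrt2L\;\E\sup_{v\in\mathcal V}\sum_i(\sigma_iv_{i,1}+\sigma'_iv_{i,2}).
\]

\begin{proof}[Proof of Theorem \ref{thm:lln}]
The empirical measures converge to $\mu$ almost surely in the Prohorov distance \cite[\S\S11.3--11.4]{Dudley}, so Theorem \ref{thm:stab} gives (i). That theorem also shows that $\Delta_m$ is a continuous function of the sample, and that changing one sample point changes it by at most $1/m$. The tail bound in (ii) is then the bounded differences inequality.

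To bound the mean, condition on $x_1,\dots,x_{2m}$. Let $Z$ be the set of these points and $\xi$ their empirical measure. For each $i\le m$, select $x_i$ or $x_{m+i}$ according to a uniform sign $\sigma_i$, and let $\xi'$ be the empirical measure of the selected points.

Let $\psi$ be the support function of $\{(\tau,v)\mid0\le v\le1,\ v\le\tau\le h(v)\}$. This set lies in the unit square, so $\psi$ is $\sqrt2$-Lipschitz. For $w\in\R^{\mathcal B}$, put $u_w=\sum_Bw_B\one_B$. Maximizing pointwise shows that the support function of $K(\xi)$ at $(a,w)$ is $\int\psi(a,u_w)\,d\xi$, and likewise for $\xi'$. The Hausdorff distance between $K(\xi)$ and $K(\xi')$ is therefore
\[
D=\frac1{2m}\sup_{|a|+\|w\|_1\le1}\Bigl|\sum_{i\le m}\sigma_i\bigl(\psi(a,u_w(x_i))-\psi(a,u_w(x_{m+i}))\bigr)\Bigr| .
\]
Split the sum into its two parts. Each vanishes at $(a,w)=0$, so dropping the absolute value costs at most a factor of 2 in expectation. After Maurer's inequality is applied, each supremum is the largest absolute value among $1+|\mathcal B|$ sums of at most $m$ independent signs. Its mean is at most $\sqrt{2m\log(2+2|\mathcal B|)}$. Hence
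\[
\E D\le4\sqrt{2\log(2+8m^2)/m}.
\]

Apply Lemma \ref{lem:haus} with $\eps=1/m$ and $\delta=D+1/m$. Unconditionally, $(\xi',\xi)$ has the same law as the pair of empirical measures of $X_m$ and $X_{2m}$. So
\[
\E\,d_{HI}(\F^\theta(X_m),\F^\theta(X_{2m}))\le C'_\theta\,m^{-1/2}\log^{5/2}m .
\]
By (i) and the triangle inequality, almost surely
\[
\Delta_m\le\sum_{l\ge0}d_{HI}\bigl(\F^\theta(X_{2^lm}),\F^\theta(X_{2^{l+1}m})\bigr).
\]
Taking expectations completes the proof.
\end{proof}

\subsection{Computation}\label{sec:alg}
The next theorem says that $\varphi_r$ is close to a maximum of quasi-polynomially many concave functions. We prove it in Section \ref{sec:cover}.

\begin{theorem}[Concave cover theorem]\label{thm:cover}
Fix $\theta\in(0,\frac18]$. Let $X$ have at most $n$ points, all of positive mass. Let $r>0$, and let $1/\eps\ge2$ be an integer. There is an explicit family of $\exp(O(\log^{10}(n/\eps)))$ pairs $(D_a,\ell_a)$, where $D_a\subset P(X)$ is a polytope and $\ell_a\colon D_a\to\R$ is continuous, such that:
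\begin{enumerate}[(i)]
\item $\ell_a\le\varphi_r$ on $D_a$;
\item each $f$ with $\varphi_r(f)\ge\eps$ lies in some $D_a$ with $\ell_a(f)\ge\varphi_r(f)-\eps$;
\item $\ell_a$ is concave.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For (i), it is enough to achieve error $2\eps$ when $1/\eps$ is an integer. Let $0=d_0<\dots<d_L$ be the distances occurring in $X$, and set $d_{L+1}=\infty$. The function $\varphi_r$ does not vary with $r$ while $d_l<2r\le d_{l+1}$. Apply Theorem \ref{thm:cover} once for each $l$, and put $r_a=d_l/2$ for the resulting labels $a$. Define
\[
C^a_{(k,r)}=\{f\in D_a\mid\ell_a(f)\ge k\}\quad\text{if }r>r_a,
\]
and let $C^a_{(k,r)}$ be empty otherwise. These sets are compact and convex. Since $\varphi_r$ is nondecreasing in $r$, their union $U$ satisfies
\[
U_{(k,r)}\subset\F^\theta(X)_{(k,r)}\subset U_{(k-\eps,r)},
\]
where the second inclusion is for $k>\eps$. By the nerve theorem, $U$ is weakly equivalent to the nerve of the $C^a$. A set $\sigma$ of labels is a simplex of this nerve at $(k,r)$ exactly when $r>\max_{a\in\sigma}r_a$ and $k\le k_\sigma$, where
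\[
k_\sigma=\max\Bigl\{\min_{a\in\sigma}\ell_a(f)\Bigm|f\in\bigcap_{a\in\sigma}D_a\Bigr\}\qquad(\max\emptyset=-\infty).
\]

By the formulas of Section \ref{sec:cover}, this is the maximum of a concave function over a rational polytope. The function is bounded by a polynomial in $1/\eps$ and can be evaluated to any precision in polynomial time. For $|\sigma|\le j+1$, linear programming decides whether the polytope is empty and, if it is not, finds its affine hull and a relatively interior ball. The ellipsoid method, applied to the region under the graph, then finds $k_\sigma$ to within $\eps$ in time polynomial in $n/\eps$ \cite[Chapters 4 and 6]{GLS}.

Assign these approximate values to the simplices of dimension at most $j$, and the exact values to the others. Then replace the value of each simplex by the minimum over its faces. The result is still within $\eps$ of $k_\sigma$, because $k_\tau\ge k_\sigma$ for $\tau\subset\sigma$. It defines a simplicial bifiltration $\mathcal N$ that is $\eps$-interleaved with the nerve. This proves (i).

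For (ii), Theorem \ref{thm:lln} provides $m=O(\eps^{-2}\log^5(1/\eps))$ with $\Pr(\Delta_m>\eps/2)\le\eps$. Apply (i) to $X_m$, with $n=m$ and accuracy $\eps/2$.
\end{proof}

\section{The Concave Cover Theorem}\label{sec:cover}

The only obstruction to concavity is the quadratic form $Q=Q_r$. We will see that the curvature of $H$ dominates that of $Q$, apart from a contribution that can be read off at a few sample points. We cancel that contribution with a small quadratic penalty.

\subsection{The Construction}
Write $A(x,y)=\one[d(x,y)\ge2r]$ and $Au(x)=\int A(x,y)u(y)\,d\mu(y)$, so that $Q(u)=\int u\,Au\,d\mu$. Choose an integer $\beta$ with $\beta(\eps)\le\beta\le\beta(\eps)+2$, and put
\[
\eta=\frac1{256\beta^2},\qquad \zeta=\frac{\eps^2}{8\beta^2},\qquad m=\eta^{-2}\lceil\log_2(2n^2)\rceil .
\]
A \emph{label} $a$ consists of points $x_1,\dots,x_m\in X$ and numbers $c_1,\dots,c_m,t,q\in[0,1]\cap\zeta\mathbb Z$, with $t\ge\eps$. Since $m=O(\log^8(1/\eps)\log(2n))$, the number of labels is at most
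\[
n^m(1+1/\zeta)^{m+2}=\exp(O(\log^{10}(n/\eps))).
\]

Let $D_a$ be the set of $f\in P(X)$ such that $|f|\le t$ and, for all $y,z\in X$,
\begin{equation}\label{eq:D}
\Bigl|\int A(x,y)A(x,z)f(x)\,d\mu(x)-\frac{|f|}m\sum_{i}A(x_i,y)A(x_i,z)\Bigr|\le\eta|f| .
\end{equation}
These conditions are linear inequalities in $f$. Define
\begin{align*}
\ell_a(f)=\Phi(t,q)&+\min_{\alpha\in\{1-\theta,1\}}\alpha\,(H(f)-t)-\frac\beta t\,(Q(f)-q)_+\\
&-\frac{4\beta^2}{tm}\sum_{i}(Af(x_i)-c_i)^2 .
\end{align*}

\subsection{Proof of Theorem \ref{thm:cover}}

\begin{proof}[Proof of (i)]
In its first variable, $\Phi$ is the minimum of two affine functions with slopes $1-\theta$ and $1$. Hence
\[
\varphi_r(f)\ge\Phi(t,Q(f))+\min_{\alpha\in\{1-\theta,1\}}\alpha\,(H(f)-t).
\]
By Lemma \ref{lem:Phi}\,(ii), the right side is at least $\ell_a(f)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $\varphi_r(f)\ge\eps$. Then $H(f)\ge\eps$ and $|f|>0$. Draw $x_1,\dots,x_m$ independently from $f\mu/|f|$. By Hoeffding's inequality, the probability that \eqref{eq:D} fails for some $y,z$ is at most $2n^2e^{-2m\eta^2}<1$. Fix points for which it holds.

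Obtain $t$ by rounding $H(f)$ up to a multiple of $\zeta$. Obtain $q$ and $c_i$ by rounding $Q(f)$ and $Af(x_i)$ down. Then $|f|\le H(f)\le t$, so $f\in D_a$. Also $\Phi(t,q)\ge\varphi_r(f)$, so
\[
\ell_a(f)\ge\varphi_r(f)-\zeta-\frac{\beta\zeta}\eps-\frac{4\beta^2\zeta^2}\eps\ge\varphi_r(f)-\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
The function $\ell_a$ is the minimum of four functions of the form
\[
G(f)=\text{const}+\alpha H(f)-\frac{b\beta}tQ(f)-\frac{4\beta^2}{tm}\sum_i(Af(x_i)-c_i)^2,
\]
with $\alpha\in\{1-\theta,1\}$ and $b\in\{0,1\}$. We show that each of these is concave on every segment in $D_a$.

Let $u$ be the direction of the segment and $f$ an interior point of it. Then $0<f<1$ wherever $u\ne0$. Put
\[
I=\int_{u\ne0}\frac{u^2}f\,d\mu,\qquad S=\frac1m\sum_iAu(x_i)^2 .
\]
Since $h''(v)=-1/(2v)$ on $(0,1)$, the second derivative of $G$ at $f$ in the direction $u$ is
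\begin{equation}\label{eq:hess}
-\frac\alpha2I-\frac{2b\beta}tQ(u)-\frac{8\beta^2}tS .
\end{equation}

By Cauchy--Schwarz, $\|u\|_1^2\le|f|I\le tI$. Integrating the expression inside the absolute value in \eqref{eq:D} against $u(y)u(z)$ gives
\[
\int(Au)^2f\,d\mu\le|f|\bigl(S+\eta\|u\|_1^2\bigr)\le tS+\eta t^2I .
\]
A second application of Cauchy--Schwarz gives
\[
Q(u)^2\le I\int(Au)^2f\,d\mu\le tIS+\eta t^2I^2 .
\]
Now use $2\beta\sqrt\eta=\frac18$ and the inequality $2xy\le\frac18x^2+8y^2$ to obtain
\[
\frac{2\beta}t|Q(u)|\le2\beta\sqrt{IS/t}+2\beta\sqrt\eta\,I\le\frac I4+\frac{8\beta^2}tS .
\]
As $\alpha\ge\frac12$, the quantity \eqref{eq:hess} is at most zero.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

In the examples below, all nonzero distances are $1$ or $2$, so the triangle inequality is automatic.

\begin{proof}[Proof of (i) and (ii)]
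Let $Y_n$ consist of $n$ pairs of points, with distance $2$ within each pair and distance $1$ otherwise. Let $Z_n$ be the same set with all nonzero distances equal to $1$. The diagonal coupling gives $d_\theta(Y_n,Z_n)\le h(1/(\theta\sqrt{2n}))\to0$.

On the other hand, $\SR(Z_n)_{(1,r)}$ is non-empty for $r>\frac12$, while $\SR(Y_n)_{(k,r)}$ is empty for $k>\frac12$ and $r\le1$. This rules out a $\delta$-homotopy interleaving for every $\delta<\frac12$, and proves (i).

For (ii), take $X=Y_{m^2}$. With probability at least $\frac34$, no two of the $m$ samples are at distance $2$. In that case $\F^0(X_m)_{(1,r)}$ is non-empty for $r>\frac12$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of (iii)]
We apply the consistency graph construction of \cite{FGLSS} to an expander code. There are constants $D\ge2$ and $\alpha\in(0,1]$, and arbitrarily large bipartite graphs, with the following properties \cite{SS}. One side has $N$ \emph{variables} of degree $D$, the other has $N/2$ \emph{checks} of degree $2D$, and every set $T$ of at most $\alpha N$ variables has at least $\frac34D|T|$ neighbours. Counting edges, at least $\frac12D|T|\ge|T|$ checks have exactly one neighbour in $T$.

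A word in $\{0,1\}^N$ \emph{satisfies} a check if it has even sum over the neighbours of that check. At least $2^{N/2}$ words satisfy all checks; call them \emph{codewords}. By the previous paragraph,
\begin{itemize}
\item[$(*)$] a word at Hamming distance $s\le\alpha N$ from a codeword violates at least $s$ checks.
\end{itemize}

Let $X$ be the set of pairs consisting of a check and a satisfying assignment to its neighbours. Then $n=|X|=2^{2D-2}N$. Put two distinct points at distance $2$ if their assignments disagree on some variable, and at distance $1$ otherwise. For $\frac12<r\le1$, the simplices of $\Rips(X)_r$ are the consistent sets, and each of these uses every check at most once. Let
\[
k=\frac N{2n},\qquad u=\frac{\alpha N}3,\qquad\eps_0=\frac u{2n}.
\]
Neither $k$ nor $\eps_0$ depends on $N$, and $2\eps_0<k\le\frac18$. Each codeword $w$ gives a vertex $\sigma_w$ of $\SR(X)_{(k,r)}$. We claim that these vertices lie in distinct components of $\SR(X)_{(k-2\eps_0,r)}$.

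A vertex $\sigma$ of the latter complex is a consistent set that omits at most $u$ checks. It therefore leaves at most $2u$ variables unassigned. Setting these to zero gives a word $v_\sigma$ that violates at most $u$ checks. The words of adjacent vertices are at distance at most $2u$. By $(*)$, if $v_\sigma$ is within $3u$ of a codeword $w$, then it is within $u$ of $w$. Hence $v_\sigma$ stays within $u$ of $w$ along every edge path starting at $\sigma_w$. By $(*)$ again, no other codeword is that close to $w$. This proves the claim.

It follows that the map
\[
H_0\SR(X)_{(k,3/4)}\to H_0\SR(X)_{(k-2\eps_0,\,3/4+2\eps_0)}
\]
has rank at least $2^{N/2}$. If $d_{HI}(\mathcal N,\SR(X))<\eps_0$, this map factors through $H_0\mathcal N_{(k-\eps_0,\,3/4+\eps_0)}$. So $\mathcal N$ has at least $2^{N/2}=2^{k|X|}$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMW} H.~Adams, F.~M\'emoli, M.~Moy and Q.~Wang. The persistent topology of optimal transport based metric thickenings. \emph{Algebr. Geom. Topol.} 24, 2024.

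\bibitem{Alonso} \'A.~J.~Alonso. A sparse multicover bifiltration of linear size. \emph{SoCG}, 2025. arXiv:2411.06986.

\bibitem{AKK} S.~Arora, D.~Karger and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. System Sci.} 58, 1999.

\bibitem{BKRR} U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle. A unified view on the functorial nerve theorem and its variations. \emph{Expo. Math.} 41, 2023.

\bibitem{BK} I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

\bibitem{BL} A.~J.~Blumberg and M.~Lesnick. Stability of 2-parameter persistent homology. \emph{Found. Comput. Math.} 24, 2024. arXiv:2010.09628.

\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot. Geometric inference for probability measures. \emph{Found. Comput. Math.} 11, 2011.

\bibitem{Dudley} R.~M.~Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

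\bibitem{Eldan} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530, 2018.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43, 1996.

\bibitem{GM} M.~Goresky and R.~MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{He} S.~He. Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682, 2026.

\bibitem{HS} N.~Hellmer and J.~Spali\'nski. Density sensitive bifiltered Dowker complexes via total weight. arXiv:2405.15592, 2024.

\bibitem{JKM} V.~Jain, F.~Koehler and E.~Mossel. The mean-field approximation: information inequalities, algorithms, and complexity. arXiv:1802.06126, 2018.

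\bibitem{KM} B.~Kolbe and T.~Mayr. Persistence meets resistance: doubling down on hardness. arXiv:2608.27269, 2026.

\bibitem{LM1} M.~Lesnick and K.~McCabe. Nerve models of subdivision bifiltrations. arXiv:2406.07679, 2024.

\bibitem{LM2} M.~Lesnick and K.~McCabe. Sparse approximation of the subdivision-Rips bifiltration for doubling metrics. arXiv:2408.16716, 2024.

\bibitem{Lohr} W.~L\"ohr. Equivalence of Gromov--Prohorov- and Gromov's $\Box_\lambda$-metric on the space of metric measure spaces. \emph{Electron. Commun. Probab.} 18, 2013.

\bibitem{Maurer} A.~Maurer. A vector-contraction inequality for Rademacher complexities. \emph{Algorithmic Learning Theory}, 2016.

\bibitem{McCabe} K.~McCabe. Lower bounds for approximating the Vietoris--Rips filtration. arXiv:2607.06524, 2026.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17, 1965.

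\bibitem{Sheehy} D.~R.~Sheehy. A multicover nerve for geometric inference. \emph{CCCG}, 2012.

\bibitem{SS} M.~Sipser and D.~A.~Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\end{thebibliography}

\end{document}
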